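\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Fb}{\overline{\mathbb F}_2}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
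\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title[Difference sets from rational functions]{Difference sets from rational functions of bounded degree over binary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ahmadi and Shafaeiabr proved that the value-sets of eleven trinomials listed by Ding are cyclic difference sets with Singer parameters. We determine all the difference sets of this kind that arise in bounded degree. For every $d$ and all large $m$, if the punctured value-set of a rational function of degree at most $d$ over $\FF_{2^m}$ is a difference set with Singer parameters, then up to equivalence and complementation it is a Singer set, a Gordon--Mills--Welch set over a subfield of bounded size, or a Dillon--Dobbertin set. The same holds for all sets defined by a first-order formula of bounded length. The proof uses Katz's theory of convolution on the multiplicative group and, through a theorem of Katz and Tiep, the classification of finite simple groups.
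\end{abstract}

\maketitle

\section{Introduction}

A $k$-subset $\cD$ of a cyclic group of order $v$ is a $(v,k,\lambda)$ difference set if each element other than the identity is a quotient of two elements of $\cD$ in exactly $\lambda$ ways. Let $q=2^m$ and $L=\FF_q$. A difference set in $L^*$ has \emph{Singer parameters} if it or its complement has parameters $(2^m-1,2^{m-1},2^{m-2})$. Such sets are the same thing as binary sequences of period $2^m-1$ with ideal autocorrelation. Two subsets of $L^*$ are \emph{equivalent} if a map $x\mapsto cx^a$, with $c\in L^*$ and $\gcd(a,q-1)=1$, carries one to the other.

The known examples come from the constructions of Singer, Paley, Hall, Gordon--Mills--Welch~\cite{GMW}, Maschietti~\cite{Mas}, Dillon--Dobbertin and No--Chung--Yun~\cite{DD}. Whether there are others is a long-standing question; see~\cite{GG}. Exhaustive search has answered it for $m\le 10$~\cite{Gaal}.

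Many of the examples are punctured value-sets $D(f)^*=f(L)\cap L^*$ of polynomials or rational functions. Ding~\cite{Ding} conjectured that eleven further trinomials give difference sets, and Ahmadi and Shafaeiabr~\cite{AS} proved this. Each of the eleven turned out to give a known set. Their paper ends by asking for other trinomials with this property. Here we show that in bounded degree no rational function gives anything new, whatever its coefficients and its number of terms.

\begin{theorem}\label{main}
For every $d$ there is a constant $c(d)$ with the following property. Let $m>c(d)$, and let $f\in L(x)$ have degree at most $d$. If $D(f)^*$ is a difference set with Singer parameters, then it or its complement is equivalent to one of the following sets.
\begin{itemize}
\item[(a)] A Gordon--Mills--Welch set $\{x\in L:\Tr_{L/K}(x)\in\cD_0\}$. Here $K$ is a subfield with $|K|\le c(d)$, and $\cD_0\subset K^*$ is a difference set with parameters $(|K|-1,|K|/2,|K|/4)$. The case $K=\FF_2$, $\cD_0=\{1\}$ is allowed and gives the Singer set.
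\item[(b)] A Dillon--Dobbertin set
\[
B_k=L\setminus\{(x+1)^{4^k-2^k+1}+x^{4^k-2^k+1}+1:x\in L\},
\]
where $2\le k\le c(d)$ and $\gcd(k,m)=1$.
\end{itemize}
\end{theorem}

The two functions $x^{-4}+x^6+x$ and $x^{-48}+x^{20}+x^3$ of~\cite{AS} fall under (b), with $k=2$ and $k=4$. We deduce Theorem~\ref{main} from a more general statement.

\begin{definition}
A set $\cD\subset L^*$ has \emph{complexity at most $d$} if there are a Galois extension $E/L(x)$, of degree and genus at most $d$, and a conjugation-invariant subset $\Sigma$ of its Galois group with the following property. For all but at most $d$ elements $x_0\in L^*$, the point $x_0$ is unramified in $E$, and $x_0\in\cD$ exactly when its Frobenius class lies in $\Sigma$.
\end{definition}

\begin{theorem}\label{general}
The conclusion of Theorem~\ref{main} holds, for a suitable $c(d)$ and all $m>c(d)$, for every difference set in $L^*$ with Singer parameters and complexity at most $d$.
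\end{theorem}

To deduce Theorem~\ref{main}, we may assume that $f$ is separable, since squaring permutes $L$. Take for $E$ the splitting field of $f(z)=x$, and for $\Sigma$ the set of elements that fix a root. The degree of $E$ is at most $d!$, and its genus is bounded by Castelnuovo's inequality. In the same way, Kiefe's elimination of quantifiers~\cite{Kiefe} shows that Theorem~\ref{general} applies to all sets defined by a fixed first-order formula with parameters in $L$, for instance $\{f(x):\Tr(g(x))=1\}$ with $f,g$ of bounded degree. Conversely, the sets in (a) and (b) have bounded complexity, so none of them can be dropped from Theorem~\ref{general}.

The closest earlier classifications that we know concern hyperovals. Hernando and McGuire~\cite{HM}, and Zieve~\cite{Zieve}, classified the monomial hyperovals of fixed degree over large fields. These correspond to the two-to-one binomials $x^j+x$ of Maschietti's construction. Caullery and Schmidt~\cite{CS} classified the o-polynomials of small degree. In another direction, Arasu, Dillon and Player~\cite{ADP} constructed difference sets by prescribing their character sums to be quotients of products of Gauss sums. The first step of our proof is a kind of converse: in bounded complexity the character sums must come from hypergeometric sheaves, whose Mellin transforms are such quotients.

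Section~\ref{prelim} collects preliminary results and analyses the hypergeometric sheaves with rational character. In Section~\ref{reduction} we attach hypergeometric sheaves to a difference set of bounded complexity. Section~\ref{proof} contains the proof of Theorem~\ref{general}. Section~\ref{codes} gives a consequence for tri-weight codes, and Section~\ref{remarks} describes the limits of the result.

\subsection{Conventions and Notations}
\begin{itemize}
\item $\psi(x)=(-1)^{\Tr(x)}$, where $\Tr$ is the absolute trace of $L$.
\item For a function $F$ on $L^*$ and a character $\chi$ of $L^*$, we put $\widehat F(\chi)=\sum_xF(x)\chi(x)$. The Gauss sum is $\fg(\chi)=\widehat\psi(\chi)$. The trivial character is $\one$.
\item $\mu_n$ is the group of $n$-th roots of unity in $\Fb$, and $\tau$ always stands for $2^k$.
\item $O(X)$ is the largest normal subgroup of odd order of a finite group $X$.
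\item From Section~\ref{reduction} on, ``bounded'' and the constants in estimates such as $O(\sqrt q)$ depend only on $d$, and $q$ is large in terms of $d$.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Difference sets}
The \emph{sign function} of $\cD\subset L^*$ is $-1$ on $\cD$ and $1$ elsewhere. Call a function $F:L^*\to\{\pm1\}$ \emph{flat} if $|\widehat F(\chi)|^2=q$ for all $\chi\ne\one$. Equivalently, $\sum_xF(x)F(sx)=-1$ for all $s\neq1$. The flat functions are exactly the sign functions of the difference sets with Singer parameters. By the second multiplier theorem, each such set has a translate that is fixed by squaring~\cite[Ch.~VI]{BJL}.

\begin{theorem}[\cite{DD,ADP}]\label{DDthm}
If $\gcd(k,m)=1$, then $B_k$ is a difference set with Singer parameters. It is equivalent to a set whose sign function $F_k$ satisfies, with a fixed sign,
\[
\widehat{F_k}(\chi)=\pm\,\fg(\chi)\fg(\chi^{\tau+1})/\fg(\chi^3)\qquad(\chi\ne\one).
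\]
\end{theorem}

\subsection{Frobenius cosets}
Let $y$ be a variable and $\Gamma$ the absolute Galois group of $\Fb(y)$. Let $\Phi$ be the coset of $\Gamma$, in the absolute Galois group of $L(y)$, that acts on $\Fb$ as the $q$-th power map. We write $I_0,I_\infty\subset\Gamma$ for inertia groups and $P\subset I_\infty$ for the wild inertia group. Let $\Gamma^+\subset\Gamma$ be the subgroup that fixes $y^{1/n}$ for all odd $n$. The quotient $\Gamma/\Gamma^+$ is procyclic of odd order, and its characters are the \emph{Kummer characters}.

For $g\in\Phi$ define $y(g)\in L^*$ by $g(y^{1/(q-1)})=y(g)\,y^{1/(q-1)}$. This value determines $g$ up to $\Gamma$-conjugacy modulo $\Gamma^+$. A Frobenius element at the point $y_0\in L^*$ has $y(g)=y_0$. A character $\chi$ of $L^*$ is also viewed as a Kummer character, with value $\chi(y(g))$ at $g$.

Representations of $\Gamma$ have finite image and algebraic coefficients, and we identify them with $l$-adic sheaves. An irreducible representation $V$ is \emph{stable} if $\Phi$ fixes its isomorphism class. It then extends, with finite image, to the Galois group of $L(y)$. The trace $t_V$ of the extension on $\Phi$ is the \emph{twisted character} of $V$, and it is unique up to a root of unity. The $t_V$ form an orthonormal basis of the \emph{class functions}, that is, the locally constant functions on $\Phi$ that are invariant under $\Gamma$-conjugation. Evaluating a class function at Frobenius elements gives a function on the unramified points of $L^*$.

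We shall also reduce twisted characters modulo primes. The next lemma is a standard consequence of Clifford's theorem and Jacobson's density theorem.

\begin{lemma}\label{twisted}
Let $A=\langle A_0,g\rangle$ be a finite group with $A_0\trianglelefteq A$, and let $V$ be an $A$-module over an algebraically closed field. The function $h\mapsto\tr(hg\,|\,V)$ on $A_0$ is a linear combination of the twisted characters of the $g$-stable composition factors of $V|_{A_0}$. A $g$-stable factor of multiplicity one has a nonzero coefficient. The twisted characters of non-isomorphic $g$-stable irreducible $A_0$-modules are linearly independent.
\end{lemma}

Now let $x^e=y$ with $e$ odd. By the recipe that defines $y(g)$, the $e$-th roots of $y$ fixed by $g\in\Phi$ correspond bijectively to the solutions $x\in L^*$ of $x^e=y(g)$. So a class function on the $x$-line is the same as a locally constant function $\varphi(g,x)$ of such pairs that is invariant under $\Gamma$-conjugation of $g$. We write $[e]_*$ for induction from the $x$-line to the $y$-line. On class functions it is given by
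\[
([e]_*\varphi)(g)=\sum_{x\in L^*,\ x^e=y(g)}\varphi(g,x).
\]

\subsection{Hypergeometric sheaves}\label{hyp}
An irreducible representation $H$ of $\Gamma$ is \emph{hypergeometric} if its middle extension to $\Gm$ has Euler characteristic $-1$. We recall the facts we need from~\cite[Theorems 8.4.2 and 8.5.3]{ESDE} and~\cite[1.14]{GKM}.

Such an $H$ is determined, up to a translation $y\mapsto\lambda y$, by two disjoint lists $\alpha_1,\dots,\alpha_r$ and $\beta_1,\dots,\beta_s$ of Kummer characters. Since the image is finite, neither list has repetitions. The substitution $y\mapsto1/y$ interchanges $r$ and $s$.

If $r=s$, then $H$ is tame, and at one point of $\Gm$ the inertia group acts through a nontrivial pseudoreflection.

If $r>s$, then $H$ has rank $r$ and is unramified on $\Gm$, and $H|_{I_0}=\bigoplus\alpha_i$. The restriction to $I_\infty$ is the sum of the $\beta_j$ and an irreducible wild part, of dimension $w=r-s$ and Swan conductor $1$.

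Suppose that $r>s$ and $w$ is odd. Then there is a $\lambda\in\Fb^*$ such that $P$ acts on the wild part by the $w$ characters attached to the equations $z^2+z=\zeta(\lambda y)^{1/w}$, $\zeta\in\mu_w$. We also write $P$ for its image in $H$. This image is elementary abelian. Its character group is the field $\FF_2(\mu_w)$, on which $I_\infty$ acts through $\mu_w$. Hence:
\begin{itemize}
\item every $I_\infty$-orbit of nontrivial characters of $P$ has length $w$, and so $w\le|P|-1$;
\item $P$ has no $I_\infty$-invariant subgroups other than $1$ and $P$;
\item distinct translates of $H$ share no nontrivial character of the wild inertia group.
\end{itemize}

Still assuming $r>s$, let $G$ and $X$ be the images of $\Gamma$ and $\Gamma^+$ in $H$. A tame cover of $\Gm$ is a Kummer cover, so $X$ is the normal closure of $P$ in $G$. Each of $I_0$ and $I_\infty$ maps onto $G/X$. We call $H$ \emph{reduced} if $X$ acts irreducibly. By Clifford theory, in general $H=[n]_*H'$ with $H'$ reduced and hypergeometric. Then $H|_{\Gamma^+}$ is the sum of the $n$ translates of $H'$ by $\mu_n$, and the lists of $H$ consist of all the $n$-th roots of the characters in the lists of $H'$. A Kummer character $\rho$ satisfies $H\otimes\rho\cong H$ exactly when $\rho^n=1$.

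For $k\ge1$ let $\cK_k$ be the middle convolution of $\mathcal L_\psi$, $[\tau+1]_*\mathcal L_\psi$ and the pullback of $[3]_*\mathcal L_\psi$ under inversion. This is a hypergeometric sheaf defined over $\FF_2$, with $w=\tau-1$. Its lists are as follows.
\begin{itemize}
\item For even $k$, the $\alpha_i$ are the characters of order dividing $\tau+1$, and the $\beta_j$ are the two characters of order $3$.
\item For odd $k$, the $\alpha_i$ are the characters of order dividing $\tau+1$ but not of order $3$, and $s=0$. In particular $\cK_1=\mathcal L_\psi$.
\end{itemize}
By construction its trace function $t$ on $L^*$ satisfies
\begin{equation}\label{mellinK}
\widehat t(\chi)=\mathrm{const}\cdot\fg(\chi)\fg(\chi^{\tau+1})/\fg(\chi^3)
\end{equation}
for all $\chi$ outside a set whose size is bounded in terms of $k$.

Part (i) of the next lemma is the dichotomy of Katz, Rojas-Le\'on and Tiep~\cite{KRLT}, and part (ii) is a special case of known results on tensor indecomposability; see~\cite{KT}. The proofs are short in our setting.

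\begin{lemma}\label{three}
Let $H$ be hypergeometric with $r>s$ and $w$ odd.
\begin{itemize}
\item[(i)] If $H$ is induced from a subgroup that does not contain $\Gamma^+$, then the inducing representation is a character of odd order on $\mathbb P^1$ minus three points.
\item[(ii)] If $H$ is reduced, then it is not a tensor product $A\otimes B$ of projective representations with $\dim A\ge3$ odd and $\dim B\ge2$.
\item[(iii)] Let $r>1$ be odd. If a translate of $H$ is isomorphic on $\Gamma^+$ to $H\otimes\theta$, for a character $\theta$ of $\Gamma^+$, then the translation is trivial.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The subgroup corresponds to a connected \'etale cover $U\to\Gm$ that is not a Kummer cover, so $\chi_c(U)<0$. The inducing sheaf has Euler characteristic $-1$. By the Grothendieck--Ogg--Shafarevich formula, $\chi_c(U)=-1$ and the sheaf is tame of rank one. As $U$ has at least two points at infinity, it is $\mathbb P^1$ minus three points.

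(ii) Since $\dim A$ is odd, $A|_P$ has a unique linearization of determinant $1$, and this linearizes $B|_P$ too. By uniqueness, the multisets of characters of $P$ in $A$ and in $B$ are $I_\infty$-invariant. The normal closure $X$ of $P$ is irreducible, so $P$ is non-scalar on both factors. If $w\ge3$, each multiset therefore contains an orbit of length $w$, and $A\otimes B$ contains at least $w^2-w>w$ nontrivial characters of $P$. If $w=1$, each multiset contains both characters of $P$, and $A\otimes B$ contains at least two nontrivial ones. Both conclusions are false.

(iii) Here $s$ is even. If $s\ge2$, the trivial character is the only repeated character of $P$ in $H$ and in its translate, so $\theta|_P=1$. If $s=0$, then $w=r\ge3$, and $P$ has determinant $1$ on both, because the elements of $\mu_w$ sum to zero. So $\theta^r|_P=1$, and again $\theta|_P=1$. Thus $H$ and its translate have the same characters of $P$.
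\end{proof}

\subsection{Hypergeometric sheaves with rational character}
We use the following part of a theorem of Katz and Tiep. It depends on the classification of finite simple groups.

\begin{theorem}[{\cite[Theorems 6.2 and 6.6]{KT}}]\label{KTthm}
Let $G\subset\mathrm{GL}_r(\mathbb C)$ be a finite group with a nonabelian simple normal subgroup $S$ that acts irreducibly. Suppose that some element of $G$ has $r$ distinct eigenvalues.
\begin{itemize}
\item[(i)] If $S=A_n$ with $n\ge8$, then the module is the deleted permutation module, or $(n,r)=(8,14)$.
\item[(ii)] If $S$ is of Lie type, then one of the following holds: $S\cong\PSL_2(Q)$; the module is a Weil module of $\PSL_n(Q)$ or $\PSU_n(Q)$ with $n\ge3$, or of $\PSp_{2n}(Q)$ with $n\geq 2$ and $Q$ odd; or $S$ is one of $\PSL_3(4)$, $\PSU_4(3)$, $\Sp_6(2)$, $\Omega_8^+(2)$, ${}^2B_2(8)$, $G_2(3)$, $G_2(4)$.
\end{itemize}
\end{theorem}

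\begin{prop}\label{rational}
Let $H$ be a reduced hypergeometric representation with $r>s$. Suppose that its character is rational-valued and that one of the $\alpha_i$ is trivial. Then $r$ and $w$ are odd. If $r=1$, then $H$ is a translate of $\cK_1$. If $r>1$, then $G$ has a nonabelian simple normal subgroup $S$ that acts irreducibly, and
\begin{itemize}
\item[(A)] every automorphism of $S$ of odd order fixes the character of $H|_S$.
\end{itemize}
Moreover, if $r>1$, then either $H$ is a translate of $\cK_k$ with $k\ge2$ and $X=S=\SL_2(\tau)$, or
\begin{itemize}
\item[(B)] the reduction of $H|_S$ modulo $2$ has a nontrivial composition factor of multiplicity one that is fixed by every automorphism of $S$ fixing the character of $H|_S$.
\end{itemize}
\end{prop}

\begin{proof}
Both lists are Galois-stable and consist of characters of odd order. Only the first contains the trivial character. So $r$ is odd, $s$ is even and $w$ is odd. The case $r=1$ is clear, so let $r\ge3$. Let $\gamma$ generate the image of $I_0$. It has odd order and $r$ distinct eigenvalues.

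We have $O(G)=1$. Indeed, $H|_{O(G)}$ has an odd number of distinct constituents, so complex conjugation fixes one of them. A real irreducible character of a group of odd order is trivial.

We record a fact about $\SL_2(\tau)$, $\tau\ge4$, which can be read from its character table. It has exactly one nontrivial rational-valued irreducible character of odd degree. The degree $r$ is $\tau+1$ for even $k$ and $\tau-1$ for odd $k$, and the value on involutions is $r-\tau$. So (A) holds whenever $S=\SL_2(\tau)$.

\smallskip
\emph{Step 1: $H$ is imprimitive.} By Lemma~\ref{three}(i), $H$ is induced from a character on $\mathbb P^1\setminus\{0,1,\infty\}$ along a map of degree $r$. The ramification indices over $y=0$ are odd, because $H$ is tame there. Since $r$ is odd, there is just one point over $y=0$. So the map can be written as $1/y=cz^a(z+1)^b$, with $a$ odd, $b=2^kb_0$, $k\geq 1$ and $b_0$ odd.

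Some $\alpha_i$ is trivial, so the inducing character is unramified at $z=\infty$. Its restrictions to inertia at $z=0$ and $z=1$ are therefore mutually inverse. Hence, for a suitable Kummer character $\Lambda$, the $\beta_j$ form the union of
\[
Y=\{\beta:\beta^a=\Lambda\}\quad\text{and}\quad Y'=\{\beta:\beta^b=\Lambda^{-1}\},
\]
of sizes $a$ and $b_0$. No $\beta_j$ is trivial, so $\Lambda\ne\Lambda^{-1}$. The union is closed under inversion, and neither $Y$ nor $Y'$ meets its own inverse. So $Y^{-1}=Y'$ and $a=b_0$. The map then factors through the Kummer cover of degree $a$, and $a=1$ because $H$ is reduced.

Thus $r=\tau+1$, the $\alpha_i$ are all the characters of order dividing $\tau+1$, and the $\beta_j$ are $\Lambda^{\pm1}$. Galois stability shows that $\Lambda$ has order $3$. Disjointness of the lists shows that $k$ is even. So $H$ is a translate of $\cK_k$. The diagonal subgroup of the monomial group $G$ has odd order, so it is trivial. Hence $X$ is the Galois group of $z^{\tau+1}+z=1/(cy)$ over the fixed field of $\Gamma^+$. There the equation rescales to $Z^{\tau+1}+uZ+1=0$, whose group is $\SL_2(\tau)$ by a theorem of Serre~\cite{Abh}.

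\smallskip
\emph{Step 2: if $H$ is primitive, then $S$ exists.} Every normal subgroup now acts homogeneously. As $r$ is odd, normal $2$-subgroups consist of scalars. So the Fitting subgroup lies in $\{\pm1\}$, and the layer $E$ of $G$ is nontrivial. By Lemma~\ref{three}(ii), $E$ is irreducible. It has determinant $1$, hence trivial centre. Thus $E=S_1\times\dots\times S_j$ with simple factors, and $H=V_1\otimes\dots\otimes V_j$ with $\dim V_i\ge3$. By Lemma~\ref{three}(ii) again, $G$ permutes the factors transitively. Suppose that $j>1$.

If $P$ moves some factor, then it permutes the factors faithfully, so $|P|\le2^{j/2}$. Each nontrivial element of $P$ then has trace at most $r/3$ in absolute value. Counting the fixed vectors of $P$ gives $w\ge\frac23r(1-1/|P|)$. Since $w\le|P|-1$, we get $|P|\ge\frac23r\ge2\cdot3^{j-1}$, a contradiction.

So $X$ fixes each factor, and $\gamma$ permutes the factors cyclically. Then $j\ge3$, and $\gamma^j$ acts on all the factors by the same operator, up to scalars and the identifications given by $\gamma$. If $v_1,v_2,v_3$ are independent eigenvectors of that operator, the $j(j-1)$ rearrangements of $v_1\otimes v_2\otimes v_3\otimes\dots\otimes v_3$ have the same eigenvalue. But the eigenvalues of $\gamma^j$ have multiplicity at most $j$, since those of $\gamma$ are simple.

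Hence $E=S$ is simple, and $G$ embeds in $\{\pm1\}\times\Aut(S)$. In particular, $r$ is at most the largest odd order of an element of $\Aut(S)$.

\smallskip
\emph{Step 3: the groups that satisfy {\rm(B)}.} Suppose first that $S$ is sporadic, $A_7$, the Tits group, or one of the seven groups at the end of Theorem~\ref{KTthm}. Compare the odd character degrees with the odd element orders in~\cite{Atlas}. The bound on $r$ leaves only groups with $\Out(S)=1$, and $M_{12}$ with $r=11$, where the outer automorphism moves the character. So (A) holds, and every automorphism fixing the character is inner. Then $\gamma\in S$, so all composition factors modulo $2$ have multiplicity one. This gives (B).

If $S=A_n$ with $n\ge8$, then $H|_S$ is the deleted permutation module. It satisfies (A), and it has just one nontrivial composition factor modulo $2$.

Next let $H|_S$ be a Weil module. For $Q$ even and $n\ge3$, the only real Weil modules of $\PSL_n(Q)$ and $\PSU_n(Q)$ have the even degrees $(Q^n-Q)/(Q-1)$ and $(Q^n+(-1)^nQ)/(Q+1)$. So $Q$ is odd. We include here the modules of degree $(Q\pm1)/2$ of $\PSL_2(Q)$ for odd $Q\ge7$. There are at most two real Weil modules of a given degree, and automorphisms permute them. This gives (A). Having dealt with $\PSU_4(3)$, we have in each case that $r$ is less than twice the Landazuri--Seitz lower bound~\cite{LS} for the degree of a nontrivial module in characteristic $2$. So there is exactly one nontrivial composition factor, and (B) holds.

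\smallskip
\emph{Step 4: the remaining groups.} Either $S=\PSL_2(Q)$ with $Q\ge7$ odd and $H|_S$ is the Steinberg module, or $S=\SL_2(\tau)$ with $\tau\ge4$. In both cases $G/S$ is abelian.

If $P\cap S=1$, then $I_\infty$ centralizes $P$, so $w=1$ and $P$ is generated by a reflection. Then $X$ is an irreducible Weyl group of odd rank. This forces $S=A_{r+1}$ or $\Sp_6(2)$, and neither is the case here. Hence $P\subset S$.

In the Steinberg case $|P|\le4$, so $w\le3$. An involution in $P$ has determinant $1$, so it has at most two eigenvalues $-1$, and its trace is at least $Q-4\geq 3$. But the Steinberg character is $\pm1$ on involutions.

So $S=\SL_2(\tau)$. Counting the fixed vectors of $P$ gives $w=\tau(1-1/|P|)$. Since $w\le|P|-1$, the group $P$ is a Sylow subgroup and $w=\tau-1$. An element of odd order that generates $I_\infty$ modulo $P$ acts on $P\cong\FF_\tau$ as a semilinear map of order $\tau-1$. A semilinear map whose field automorphism has order $i>1$ has order at most $i(2^{k/i}-1)<\tau-1$. So our map is linear, the element lies in $S$, and $G=X=S$.

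Now $\gamma\in S$ has odd order at least $r$, so its order is $\tau-1$ or $\tau+1$. In the first case $r=\tau-1$, $s=0$, and the $\alpha_i$ are all the characters of order dividing $\tau-1$. Then $H$ is not reduced. So the order is $\tau+1$. A Galois-stable pair of nontrivial characters of odd order is the pair of order $3$. For even $k$ such a pair forms the list of the $\beta_j$. For odd $k$ such a pair is what is missing from the $\alpha_i$. In both cases $H$ has the lists of $\cK_k$.
\end{proof}

\begin{lemma}\label{independent}
Let $H$ be as in Proposition~\ref{rational}, with $r>1$. Then the image of $\Gamma^+$ in $[n]_*H$ contains the direct product $S^n$ of the copies of $S$ that act on the $n$ translates of $H$.
\end{lemma}

\begin{proof}
Let $W_\zeta$, $\zeta\in\mu_n$, be the translates, and let $N_\zeta$ be the kernel of $\Gamma^+\to\mathrm{PGL}(W_\zeta)$. Then $\Gamma^+/N_\zeta$ is almost simple with socle $S$.

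Suppose that $N_\zeta=N_{\zeta'}$. Some element of $I_\infty$ of odd pro-order conjugates $W_\zeta$ to $W_{\zeta'}$. It normalizes $N_\zeta$ and induces an automorphism of $S$ of odd order. By (A), the two projective representations are equivalent on $S$. Since $S$ is irreducible, they are equivalent on $\Gamma^+$. Lemma~\ref{three}(iii) gives $\zeta=\zeta'$.

As $\Out(S)$ is solvable, the last term of the derived series of the image is a subdirect product of $n$ copies of $S$. It is therefore a product of diagonal subgroups. Two coordinates in one diagonal would have the same centralizer $N_\zeta$. So it is the full product.
\end{proof}

\section{Reduction to hypergeometric sheaves}\label{reduction}

From now on $\cD$ is a difference set with Singer parameters and complexity at most $d$, and $F$ is its sign function. We first reduce to finitely many covers, although the coefficients of the original cover range over all of $L$.

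\begin{lemma}\label{finite}
After translating $\cD$, there is a class function $\varphi$ on the $x$-line, with values $\pm1$, that agrees with $F$ at all but boundedly many points. It is a linear combination of twisted characters of the Galois group $\mathcal G$ of a cover that belongs to a finite list of covers of $\Fb(x)$, depending only on $d$.
\end{lemma}

\begin{proof}
Translate $\cD$ so that $F(x^2)=F(x)$, and let $\varphi$ be the class function defined by $\Sigma$. Let $\sigma$ be an element of the absolute Galois group of $\FF_2(x)$ that acts on $\Fb$ by squaring. The class function $\varphi$ and its conjugate by $\sigma$ agree at all but boundedly many points. Both factor through a cover of bounded degree and genus, so they are equal by Chebotarev's theorem.

The elements $h$ of the geometric Galois group with $\varphi(h\,\cdot)=\varphi$ therefore form an open subgroup that is normal in the Galois group of $\FF_2(x)$. Its fixed field lies in $E\Fb$ and descends to an extension of $\FF_2(x)$ of degree and genus at most $d$. There are only finitely many such extensions.
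\end{proof}

\begin{prop}\label{key}
There is a bounded odd integer $e$ such that, for every character $\chi$ of $L^*$,
\begin{equation}\label{keyeq}
[e]_*(\chi\varphi)=\varepsilon_\chi t_\chi .
\end{equation}
Here $t_\chi$ is the twisted character of a stable hypergeometric representation $H_\chi$ of bounded rank, and $\varepsilon_\chi$ is a cyclotomic number with $\varepsilon_\chi\overline{\varepsilon_\chi}=1$.
\end{prop}

\begin{proof}
We use the following facts from~\cite[Chapters 2--4 and Theorem 8.2]{CE}. The perverse sheaves on $\Gm$ with no Kummer subobject or quotient form a Tannakian category under middle convolution $*$. The unit is the skyscraper sheaf $\delta_1$, and the dimension is the Euler characteristic. Twisting by a Kummer character and $[e]_*$ are tensor functors. A pure irreducible object with finite geometric Tannakian group is a skyscraper sheaf $\delta_a$. For an object $M$ over $L$ that is pure of weight zero, let $\widehat M$ be the transform of its trace function. Then $|\widehat M(\eta)|\le\dim M$ for all $\eta$. Moreover $\widehat{M*M'^\vee}(\eta)=\widehat M(\eta)\overline{\widehat{M'}(\eta)}$, except for the characters $\eta$ whose inverses occur in the local monodromy of $M$ or $M'$ at $0$ or $\infty$.

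\smallskip
\emph{The choice of $e$.} Let $N$ be the sum of the perverse middle extensions of all the irreducible representations of $\mathcal G$ that are not Kummer characters. The elements $a\in\Fb^*$ such that $\delta_a$ lies in the Tannakian category generated by $N$ form a group. It is a torsion subgroup of the character group of an algebraic group, so it is finite. Let $e$ be its order. Then $e$ is odd, and it is bounded by Lemma~\ref{finite}.

The direct image of a non-punctual irreducible object has no punctual constituent. So the only skyscraper sheaf in the category generated by $[e]_*(N\otimes\chi)$ is $\delta_1$. The geometric Tannakian group of $[e]_*(N\otimes\chi)$ therefore has no nontrivial finite quotient. It is connected and, by purity, reductive.

\smallskip
\emph{The coefficients.} Write
\[
[e]_*(\chi\varphi)=\sum_ic_it_i,\qquad c_i\ne0,
\]
where the $t_i$ are the twisted characters of distinct stable irreducible representations $W_i$. The coefficients of $\varphi$ are cyclotomic integers divided by $|\mathcal G|$, and so are the $c_i$. Also $\sum|c_i|^2\le e^2$.

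Each $W_i$ is a Kummer twist of a member of a fixed finite set. The same is then true of the constituents of the convolutions used below. So all the estimates that follow, which come from Deligne's theorem~\cite{Del}, are uniform in $q$ and $\chi$. They hold under every complex embedding of the coefficients. A nonzero algebraic integer has a conjugate of modulus at least $1$. Hence a number with bounded denominator that is $O(q^{-1/2})$ under every embedding is zero.

For each character $\eta$ of $L^*$ we have
\begin{equation}\label{sum}
\sum_ic_i\widehat{t_i}(\eta)=\widehat F(\chi\eta^e)+O(1).
\end{equation}
If some $W_i$ were a Kummer character $\rho$, then taking $\eta=\overline\rho$ would give $c_iq=O(\sqrt q)$, and so $c_i=0$. Thus each $W_i$ gives an irreducible object $M_i$ of the category, which we normalize to have weight zero. By \eqref{sum} and the flatness of $F$,
\begin{equation}\label{modone}
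\Big|\sum_ic_i\widehat{M_i}(\eta)\Big|^2=1+O(q^{-1/2})
\end{equation}
for all but boundedly many $\eta$. In particular $M=\bigoplus M_i$ is nonzero.

\smallskip
\emph{The highest weight.} The geometric Tannakian group of $M$ is connected and reductive. Order its weights by a linear functional that is injective on the weight lattice and positive on the positive roots. The $M_i$ have distinct highest weights, so the largest weight of $M$ has multiplicity one. The same holds for $M^\vee$, and hence for $M*M^\vee$.

Suppose that the largest weight of $M*M^\vee$ is nonzero. It is then the highest weight of an irreducible object $B\ne\delta_1$ that occurs exactly once in $M*M^\vee$, say in $M_i*M_j^\vee$. By uniqueness, $B$ is a direct summand defined over $L$. Multiply \eqref{modone} by $\overline{\widehat B(\eta)}$ and average over $\eta$. The right side gives the conjugate of the trace of $B$ at the point $1$, up to $O(q^{-1/2})$. That trace is $O(q^{-1/2})$, since $B\ne\delta_1$. By Parseval's identity and Deligne's quasi-orthogonality of trace functions, the left side gives $c_i\overline{c_j}+O(q^{-1/2})$. Hence $c_i\overline{c_j}=0$, a contradiction.

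So the largest weight of the self-dual object $M*M^\vee$ is zero. Then all its weights are zero, and multiplicity one gives $\dim M=1$. There is therefore a single $W_i$, and it is hypergeometric. Finally \eqref{modone} gives $|c_i|^2-1=O(q^{-1/2})$, so $|c_i|^2=1$.
\end{proof}

\section{The proof of the main result}\label{proof}

Put $e_0=\gcd(e,q-1)$ and $C=\mu_{e_0}\subset L^*$. We treat $H_\one$ first, then the other $H_\chi$, and then recover $\cD$.

\subsection{The trivial character}

\begin{prop}\label{trivial}
After replacing $\cD$ by an equivalent set and changing the bounded integer $e$, we may assume that Proposition~\ref{key} still holds, that $\varphi$ still agrees with $F$ at all but boundedly many points, and that
\begin{equation}\label{normal}
[e]_*\varphi=[e]_*t .
\end{equation}
Here $t$ is the twisted character of $\cK_k$, for a bounded $k\ge1$, times a constant of modulus $1$. If $k=1$, then $t$ takes the values $\pm1$, and the image $X_\one$ of $\Gamma^+$ in $H_\one$ is an elementary abelian $2$-group. If $k\ge2$, then $X_\one=\SL_2(\tau)^e$.
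\end{prop}

\begin{proof}
Write $H=H_\one$ and $\Psi=[e]_*\varphi$. The value $\Psi(g)$ is an odd integer if $y(g)$ is an $e_0$-th power, and it is zero otherwise. So $\Psi$ is unchanged by Galois conjugation of its values, and by multiplication by a character $\rho$ with $\rho^{e_0}=1$. By linear independence of twisted characters, $H$ has a rational-valued character, and $H\otimes\rho\cong H$ for these $\rho$.

A nontrivial pseudoreflection of odd order has irrational trace, so $r\ne s$. Replacing $\cD$ by its inverse if necessary, we may assume that $r>s$.

Choose $g$ with $y(g)=1$ in the decomposition group at $0$. The image of $I_0$ is cyclic of odd order. The sum of $\Psi(hg)$, over the $e_0$-th powers $h$ in this image, is odd and hence nonzero. So these elements $h$ have a common fixed vector, and $\alpha_i^{e_0}=1$ for some $i$. Since $H\otimes\alpha_i\cong H$, the trivial character is among the $\alpha_i$.

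Write $H=[n]_*H'$ with $H'$ reduced. Then $e_0$ divides $n$. The lists of $H'$ are Galois-stable, and the first contains the trivial character. So the wild part of $H'$ has odd dimension, and $P$ acts on $H'$ by characters with values $\pm1$. A Galois conjugate of $H'$ is therefore a translate with the same characters of $P$, that is, $H'$ itself. Thus Proposition~\ref{rational} applies to $H'$.

Suppose that (B) holds. Take any $g$ with $y(g)=1$. Since $\Psi(g)\ne0$, the element $g$ stabilizes one of the translates $W$ of $H'$ in $H|_{\Gamma^+}$. By Lemma~\ref{independent}, the image of $\Gamma^+$ contains a copy of $S$ that acts on $W$ and fixes the other translates pointwise. For $h$ in this copy, the number
\[
\Psi(hg)-\Psi(g)=\varepsilon_\one\big(\tr(hg\,|\,W)-\tr(g\,|\,W)\big)
\]
is an even integer. Let $\fp$ be a prime above $2$. Since $\Psi(g)$ is odd, $v_\fp(\varepsilon_\one)\le0$. So $\tr(hg\,|\,W)$ is constant modulo $\fp$. This contradicts (B) and Lemma~\ref{twisted}.

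Hence $H'$ is a translate of some $\cK_k$, and $n$ and $k$ are bounded. Since $H$ is stable, it is the translate of $[n]_*\cK_k$ by an element $\lambda\in L^*$. That is,
\[
\Psi(g)=\sum_{z\in L^*,\ z^n=\lambda y(g)}t(g,z),
\]
with $t$ as in the statement. The left side is nonzero whenever $y(g)$ is an $e_0$-th power. So $\lambda=c^n$ for some $c\in L^*$, and $\gcd(n,q-1)$ divides $e_0$. Therefore $\gcd(n,q-1)=e_0$.

Choose $a$ coprime to $q-1$ with $an\equiv e\pmod{q-1}$. The permutation $z=cx^a$ of $L^*$ satisfies $z^n=\lambda x^e$. Replace $y$ by $\lambda y$, $e$ by $n$, $\cD$ by $c\cD^a$, and $\varphi$ by the class function $(g,z)\mapsto\varphi(g,x)$. This preserves \eqref{keyeq}, up to a permutation of the characters $\chi$, and it gives \eqref{normal}.

If $k=1$, the constant in $t$ is rational by \eqref{normal}, so it is $\pm1$. The statement on $X_\one$ is clear for $k=1$. For $k\ge2$ it follows from Proposition~\ref{rational} and Lemma~\ref{independent}.
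\end{proof}

\subsection{The other characters}

The idea is that characters differing by one of odd prime power order give congruent sheaves, while all the sums $[e]_*(\chi\varphi)$ are known modulo $2$.

\begin{prop}\label{others}
For every $\chi$, the group $\Gamma^+$ acts on $H_\chi$ through $X_\one$. If $k=1$, then $H_\chi\cong H_\one$ on $\Gamma^+$. If $k\ge2$, then each irreducible constituent of $H_\chi|_{\Gamma^+}$ is nontrivial on exactly one factor of $\SL_2(\tau)^e$.
\end{prop}

\begin{proof}
Let $X_\chi$ be the image of $\Gamma^+$ in $H_\chi$.

\smallskip
\emph{Step 1: odd primes.} Suppose that $H_\chi$ is wild at $\infty$, as $H_\one$ is. Let $\chi'$ be a character of $L^*$ whose order is a power of a prime $\ell$, necessarily odd, and let $\fl$ be a prime above $\ell$.

Swan conductors are additive and integral on composition factors modulo $\fl$. So the reduction of $H_\chi$ has exactly one wild composition factor $\overline H_\chi$. The other factors are Kummer characters. By Lemma~\ref{twisted}, $t_\chi$ is nonzero modulo $\fl$. So $\varepsilon_\chi$ is integral at every prime above $\ell$. As $\varepsilon_\chi\overline{\varepsilon_\chi}=1$, it is a unit there. By \eqref{keyeq},
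\[
\varepsilon_\chi t_\chi\equiv\varepsilon_{\chi\chi'}t_{\chi\chi'}\pmod{\fl}.
\]
The left side involves the twisted character of $\overline H_\chi$, so it is not invariant under translation by $P$. Hence $H_{\chi\chi'}$ is also wild at $\infty$, and the same remarks apply to it. Lemma~\ref{twisted} now gives
\begin{equation}\label{cong}
\overline H_\chi\cong\overline H_{\chi\chi'}.
\end{equation}

The kernel of $X_\chi$ on $\overline H_\chi$ is an $\ell$-group. So $X_\chi/O(X_\chi)$ and $X_{\chi\chi'}/O(X_{\chi\chi'})$ are the same quotient of $\Gamma^+$. Since $P$ is a pro-$2$ group, the wild parts of $H_\chi$ and $H_{\chi\chi'}$ are isomorphic on $P$. Every character of $L^*$ is a product of characters of prime power order. Starting from $\one$, we conclude that every $H_\chi$ has $r>s$, has the same odd $w$ and the same nontrivial characters of $P$ as $H_\one$, and satisfies $X_\chi/O(X_\chi)=X_\one$.

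\smallskip
\emph{Step 2: the prime $2$.} Suppose that $O=O(X_\chi)$ is nontrivial. It is normal in the image of $\Gamma$, so it has no nonzero fixed vector. Hence $\sum_{o\in O}t_\chi(og)=0$ for all $g\in\Phi$. On the other hand, $[e]_*(\chi\varphi)\equiv[e]_*\chi\pmod2$, and $[e]_*\chi$ is invariant under translation by $\Gamma^+$. As $|O|$ is odd, it follows that $\varepsilon_\chi t_\chi\equiv0\pmod2$.

Since $\varepsilon_\chi\overline{\varepsilon_\chi}=1$, there is a prime $\fp$ above $2$ with $v_\fp(\varepsilon_\chi)\le0$. Then $t_\chi\equiv0\pmod\fp$, so $H_\chi$ is reducible modulo $\fp$ by Lemma~\ref{twisted}. Therefore
\begin{equation}\label{notfree}
H_\chi|_O\text{ is not multiplicity-free.}
\end{equation}
Indeed, distinct irreducible representations of $O$ remain distinct and irreducible modulo $\fp$, and $\Gamma$ permutes those in $H_\chi$ transitively.

Let $\theta$ be an irreducible constituent of $H_\chi|_O$. Then $H_\chi$ is induced from the stabilizer of $\theta$. If this stabilizer did not contain $\Gamma^+$, then $\theta$ would have multiplicity one by Lemma~\ref{three}(i), contrary to \eqref{notfree}. Write $H_\chi=[n]_*H'$ with $H'$ reduced. We have shown that $O$ acts homogeneously on each translate of $H'$. By Clifford theory, $H'=A\otimes B$ projectively, where $\dim A=\theta(1)$ is odd.

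Suppose that $\theta(1)>1$. By Lemma~\ref{three}(ii), $\dim B=1$. So $H'$ has odd rank greater than $1$, and $O$ is irreducible on each translate. Two translates that are isomorphic on $O$ differ by a character of $\Gamma^+$, so they coincide by Lemma~\ref{three}(iii). This again contradicts \eqref{notfree}.

So $\theta(1)=1$, and $O$ is central in $X_\chi$. The group $X_\chi$ is generated by involutions, so $O$ lies in its derived subgroup. Hence $O$ is a quotient of the Schur multiplier of $X_\one$. For an elementary abelian $2$-group and for $\SL_2(\tau)^e$, this multiplier is a $2$-group. So $O=1$, a contradiction. Thus $X_\chi=X_\one$.

\smallskip
\emph{Step 3: the constituents.} Since $H_\chi$ is irreducible and wild, it has no nonzero $\Gamma^+$-fixed vector. If $k=1$, then $P$ maps onto $X_\one$, and the claim follows from Step~1. Let $k\ge2$. An irreducible representation of $\SL_2(\tau)^e$ that is nontrivial on two factors has a composition factor modulo $\fl$ with the same property. So by \eqref{cong} the claim passes from $\chi$ to $\chi\chi'$. It holds for $\chi=\one$.
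\end{proof}

\subsection{Recovering the difference set}

\begin{lemma}\label{expand}
There are numbers $u(x,\zeta)\in\ZZ[\frac12]$, for $x\in L^*$ and $\zeta\in C$, such that
\[
\varphi(g,x)=\sum_{\zeta\in C}u(x,\zeta)\,t(g,\zeta x).
\]
If $k\ge2$, these numbers are $0$ or $1$, and $t$ takes only the values $\pm1$.
\end{lemma}

\begin{proof}
By \eqref{keyeq} and Fourier inversion,
\[
\varphi(g,x)=\frac1{q-1}\sum_\chi\overline\chi(x)\,\varepsilon_\chi t_\chi(g).
\]
Fix $(g,x)$ and let $h$ run through $\Gamma^+$. By Proposition~\ref{others}, $\varphi(hg,x)$ depends only on the image of $h$ in $X_\one$. The translates of $\cK_k$ in $H_\one$ that are stabilized by $g$ correspond to the points $\zeta x$, $\zeta\in C$.

Let $k=1$. The functions $h\mapsto t(hg,\zeta x)$ are, up to sign, distinct characters of the $2$-group $X_\one$. By Proposition~\ref{others}, $\varphi(hg,x)$ is a linear combination of them. Its coefficients are Fourier coefficients of an integer-valued function, so they lie in $\ZZ[\frac12]$.

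Let $k\ge2$. By Proposition~\ref{others}, $\varphi(hg,x)$ is a sum of functions of mean zero, each depending on a different factor of $\SL_2(\tau)^e$. A sum of two or more non-constant functions of independent variables takes at least three values. So $\varphi(hg,x)$ has mean zero and depends on just one factor. By \eqref{normal},
\[
\sum_{\zeta\in C}\varphi(hg,\zeta x)=\sum_{\zeta\in C}t(hg,\zeta x).
\]
The $e_0$ terms on the right are nonzero, have mean zero, and depend on $e_0$ different factors. Hence the terms on the left are the same functions in some order.

In both cases the coefficients are unique. So they do not change when $g$ is conjugated by $\Gamma$ or multiplied by an element of $\Gamma^+$. They therefore depend only on $x$ and $\zeta$.
\end{proof}

From now on $t(x)$ denotes the value of $t$ at a Frobenius element at $x\in L^*$.

\begin{lemma}\label{convolution}
After replacing $\cD$ by an equivalent set, $F$ agrees at all but boundedly many points with
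\[
F'(x)=\sum_{\zeta\in C}u_0(\zeta)\,t(\zeta x),
\]
where all the character values of $\sum_\zeta u_0(\zeta)[\zeta]\in\ZZ[\frac12][C]$ have modulus $1$. If $k\ge2$, this element of the group ring is an element of $C$.
\end{lemma}

\begin{proof}
Put
\[
v_x=\sum_{\zeta\in C}u(\zeta^{-1}x,\zeta)[\zeta],\qquad U_\chi(x)=\overline\chi(v_x).
\]
Lemma~\ref{expand} gives $[e]_*(\chi\varphi)=[e]_*(\chi U_\chi t)$. As $\eta$ runs through the characters of $L^*$, the representations $[e]_*(\cK_k\otimes\chi\eta)$ are irreducible and pairwise non-isomorphic. This is because $\cK_k$ is reduced and its translates are distinguished by $P$. Expanding $U_\chi$ in characters and comparing with \eqref{keyeq}, we find a single character $\eta_\chi$ with
\[
U_\chi(x)=U_\chi(1)\,\eta_\chi(x),\qquad|U_\chi(1)|=1 .
\]

Thus $v_1$ is invertible in $\ZZ[\frac12][C]$, its inverse being its image under $\zeta\mapsto\zeta^{-1}$. The character values of $v_xv_1^{-1}$ are the $\eta_\chi(x)$, which are roots of unity of odd order. We now argue as in Higman's theorem on units of finite order. By Fourier inversion, $e_0$ times each coefficient of $v_xv_1^{-1}$ is an algebraic integer. Since $e_0$ is odd, the coefficients are integers. By Parseval's identity their squares sum to $1$, and their sum is $1$. So $v_xv_1^{-1}=[b(x)]$ for some $b(x)\in C$, and $\eta_\chi(x)=\overline\chi(b(x))$.

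It follows that $b:L^*\to C$ is a homomorphism. So $xb(x)^{-1}=x^a$ for some integer $a$, and $\chi\eta_\chi=\chi^a$. The function $F^\flat(x)=\sum_\zeta u(x,\zeta)t(\zeta x)$ is bounded and agrees with $F$ at all but boundedly many points. Its transform is
\[
\widehat{F^\flat}(\chi)=U_\chi(1)\,\widehat t(\chi^a).
\]

We have $|\widehat t(\one)|=1$. Indeed, the one-dimensional space $H^1_c(\Gm,\cK_k)$ contains the line of $I_0$-invariants, on which Frobenius acts by a root of unity. If $\chi^a=\one$ for some $\chi\ne\one$, we would get $\widehat F(\chi)=O(1)$, contrary to flatness. So $\gcd(a,q-1)=1$.

Let $u_0(\zeta)$ be the coefficient of $[\zeta^a]$ in $v_1$. Comparing transforms shows that $F^\flat(x^a)=F'(x)$. If $k\ge2$, the coefficients of $v_1$ are $0$ or $1$ and their squares sum to $1$, so $v_1\in C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
We identify $F'$, and then show that $F=F'$.

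\smallskip
\emph{The case $k=1$.} Here $t=\pm\psi$. Let $K=\FF_2(C)$, a subfield of $L$ of bounded size, with canonical additive character $\psi_K$. Then
\[
F'(x)=F_0(\Tr_{L/K}x),\qquad F_0(b)=\pm\sum_{\zeta\in C}u_0(\zeta)\psi_K(\zeta b).
\]
Each $b\in K$ is the trace of $q/|K|$ elements of $L$, so $F_0$ takes only the values $\pm1$. Its sum over $K$ is zero. The character sums of $F'$ on $L^*$ and of $F_0$ on $K^*$ are Gauss sums times numbers of modulus $1$, so both functions are flat. Hence $\pm F'$ is the sign function of a set in (a), with $\cD_0=\{b\in K:F_0(b)=-F_0(0)\}$.

\smallskip
\emph{The case $k\ge2$.} Here $F'$ is a translate of $t$, and the class function $t$ takes only the values $\pm1$. Restrict it to the Frobenius coset of the decomposition group at $x=\infty$. By orthogonality, the mean of $|t|^2$ on this coset is $1$ plus the number of stable $\beta_j$. So no $\beta_j$ is stable, and only the wild part contributes to $t$ there.

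An element $g$ of this coset permutes the $\tau-1$ wild characters of $P$ as it permutes the $(\tau-1)$-th roots of $x$. Its trace is nonzero, so it fixes one of them. Thus $x(g)$ is a $(\tau-1)$-th power in $L^*$. Every element of $L^*$ occurs as $x(g)$. So $\gcd(\tau-1,q-1)=1$, that is, $\gcd(k,m)=1$.

By \eqref{mellinK} and Theorem~\ref{DDthm}, there is a constant $c$ such that $\widehat t(\chi)=c\widehat{F_k}(\chi)$ for all but boundedly many $\chi$. Both sides are always $O(\sqrt q)$. Hence $t(x)=cF_k(x)+O(q^{-1/2})$ for all $x$. As both functions take the values $\pm1$, we get $t=\pm F_k$. So $F'$ is flat, and $\pm F'$ is the sign function of a set equivalent to $B_k$.

\smallskip
\emph{The exceptional points.} Put $\delta=F-F'$, a function with bounded support, and let $A(s)=\sum_b\delta(b)F'(bs)$. Since $F$ and $F'$ have the same autocorrelation,
\[
A(s)+A(1/s)=-\sum_b\delta(b)\delta(bs).
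\]
The right side vanishes for all but boundedly many $s$. Hence
\[
\sum_sA(s)^2=-\sum_sA(s)A(1/s)+O(1).
\]
By the flatness of $F'$, the left side equals $q\sum\delta(b)^2-\big(\sum\delta(b)\big)^2$. The sum on the right is a bounded combination of sums $\sum_st(bs)t(b'/s)$. The two irreducible sheaves in such a sum are not dual to each other, since only the first is wild at $\infty$. So the right side is $O(\sqrt q)$ by Deligne's theorem. Therefore $\delta=0$, and $F=F'$.
\end{proof}

\section{Tri-weight codes}\label{codes}

For $\cD\subset L^*$ let $\mathcal C_\cD=\{(\Tr(ax))_{x\in\cD}:a\in L\}$. Ding~\cite{Ding} conjectured that the value-sets of his eleven trinomials give codes with three weights. Nine cases were proved in~\cite{AS}, and the other two by Wang, Xiong, Yuan, Qiu, Zheng and He~\cite{Wang}. Up to equivalence of the defining set, this behaviour is forced in bounded degree.

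\begin{cor}
Suppose that $m$ is odd and all its prime factors exceed $c(d)$. Let $\cD$ be a $(2^m-1,2^{m-1},2^{m-2})$ difference set in $L^*$ that has complexity at most $d$, or that is the punctured value-set of a rational function of degree at most $d$. Then $\cD$ is equivalent to the Singer set or to some $B_k$. Moreover, some set $\cD'$ equivalent to $\cD$ gives a $[2^{m-1},m]$ code $\mathcal C_{\cD'}$ with weight enumerator
\[
1+(2^{m-2}-2^{(m-3)/2})z^{2^{m-2}-2^{(m-3)/2}}+(2^{m-1}-1)z^{2^{m-2}}+(2^{m-2}+2^{(m-3)/2})z^{2^{m-2}+2^{(m-3)/2}}.
\]
\end{cor}

\begin{proof}
The condition on $m$ forces $K=\FF_2$ in Theorems~\ref{main} and~\ref{general}. Take $\cD'=\{x:\Tr(x^3)=1\}$ in the Singer case, and $\cD'=\{x:x^{\tau+1}\in B_k\}$ otherwise. By~\cite{DD}, the Walsh transform $W$ of the indicator function of $\cD'$ has the same value distribution as that of $\Tr(x^3)$. So it takes the values $\pm2^{(m+1)/2}$ exactly $2^{m-2}\pm2^{(m-3)/2}$ times, and it is zero elsewhere. The codeword indexed by $a\ne0$ has weight $2^{m-2}+W(a)/4$.
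\end{proof}

\section{Concluding Remarks}\label{remarks}

Theorem~\ref{general} shows that a new family of difference sets with Singer parameters in $\FF_{2^m}^*$ must have complexity tending to infinity with $m$, under every decimation. It does not classify all difference sets with these parameters, and we have not made $c(d)$ explicit.

In particular, the theorem does not apply to formulas that involve $x^\sigma$ with $\sigma=2^{(m+1)/2}$. Such formulas occur in six of the trinomials of~\cite{AS} and in Glynn's hyperovals, and similar ones occur in the No--Chung--Yun construction. Treating $x$ and $x^\sigma$ as separate coordinates leads to sheaves on tori of higher dimension. It would be interesting to know whether the hypergeometric sheaves with finite monodromy on such tori give only the known examples.

\end{document}
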